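# A single atom fluorescence detector with refocused recoil: design, efficiency and limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a way to detect a single atom in fluorescence that suppresses recoil blur without cooling. The atom oscillates in a harmonic trap and is probed by $M$ short pulses, one per half period. At equal photon number and peak scattering rate, the mean square blur is at least $M^2$ times smaller than in free flight. For duty cycles up to 25 % we prove that this is the exact optimum over all illumination schedules and all time-dependent one-dimensional potentials with the same maximal curvature. We then bound the detection efficiency in terms of the blur. The fiber detector of Heine *et al* reached 66 %. With its photon detection efficiency of 0.9 % unchanged, our bound gives more than 99.997 % at a false detection probability below $1.5\times10^{-4}$, provided the trap is harmonic to 0.1 %. The miss probability falls as $\exp(-\mathrm{const}\,\sqrt M)$, and for large $M$ no static trap of equal curvature improves this exponent by more than a factor 3.1. All results are analytical and refer to a semiclassical model.

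## 1 Introduction

Most experiments with individual neutral atoms end by counting fluorescence photons. The count is decisive only if the atom scatters many photons before their recoil drives it out of view.

Heine *et al* integrated such a detector on an atom chip, using one excitation fiber and one collection fiber [1, 2]. They recorded $\alpha=1.08$ counts per atom and inferred an efficiency $\eta_{\rm at}=1-e^{-\alpha}=66\,\%$, with a false detection probability of 9 %. Their proposed route to higher efficiency was a larger numerical aperture. Cavities offer another route [3] and have reached a readout fidelity of 99.985 % [4].

Detection with neither cavity nor cooling has since advanced through large apertures and fast transitions. Fidelities of 99.4 % were reported for free lithium and erbium atoms [5, 6], and 99.72 % for dysprosium in a continuous gas [7]. Ytterbium in tight tweezers has reached about 99.9 % and above [8, 9]. For an atom that is not pinned, the spatial resolution is limited by the recoil law [10, 11]

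$$B_{\rm free}=\frac{DN^3}{12R^2}. \tag{1}$$

Here $B$ is the mean square displacement along one axis, averaged over the $N$ scattered photons. $R$ is the scattering rate and $D$ is the velocity variance added per photon. Equation (1) describes the broadening seen in the most recent free-space images [7].

It has long been known that an oscillator observed once per half period evades measurement back-action [12, 13]. This idea has been used to squeeze a spin oscillator [14] and proposed for dispersive imaging of condensates [15]. Related timing conditions remove recoil errors in photon-mediated entanglement [16, 17].

In this paper we apply that timing to fluorescence detection. We obtain a law that replaces (1) and prove that it is optimal, also among anharmonic and time-dependent potentials. We derive an efficiency bound that includes recoil and trap imperfections, and determine how the best possible efficiency scales with detection time. To our knowledge these results are new. We report no experiment or simulation.

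## 2 Basic design

In a harmonic trap of angular frequency $\Omega$, a velocity kick at time $s$ displaces the atom at time $t$ by the kick times

$$g(t-s)=\frac{\sin\Omega(t-s)}{\Omega}.$$

This vanishes after every half period, whatever the size and direction of the kick. An atom probed at the trap center therefore returns there for the next pulse. It heats up, and between pulses it swings far outside the focus, but no light is applied then. We call this a recoil echo.

Only the finite pulse length $\tau$ spoils the refocusing. Dividing a given exposure into $M$ pulses shortens $\tau$ by a factor $M$, and the rms blur shrinks by the same factor.

## 3 Implementation

### 3.1 Excitation and light collection

We keep the 5 µm focus and the collection fiber of [1]. The focus is placed at the center of an isotropic trap. A second excitation fiber faces the first along the $z$ axis. The two resonant beams alternate rapidly, as in [5, 6], so that their mean forces cancel.

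The probe is on for $0\le t-j\pi/\Omega\le\tau$, with $j=0,\dots,M-1$. Counts are accepted only during these pulses, and an atom is reported if there are at least $k$ of them. The cycle lasts $T=M\pi/\Omega$.

### 3.2 Model

We treat the motion classically, with recoil as momentum diffusion [18]:

$$d\mathbf x=\mathbf v\,dt,\qquad d\mathbf v=\mathbf F\,dt+d\mathbf K,\qquad \mathbf F=-\nabla U/m. \tag{2}$$

The recoil $\mathbf K$ is a continuous martingale, so there is no mean light force and no cooling. Under uniform illumination with scattering rate $r(t)\le R$, its components are $dK_i=\sqrt{D_i r}\,dW_i$, with independent Wiener processes $W_i$. Given the trajectory, photon counts form a Poisson process.

A potential has *curvature at most $\Omega^2$* if no eigenvalue of the Hessian of $U/m$ exceeds $\Omega^2$. Some such restriction is needed, since an arbitrarily stiff trap pins the atom.

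For one axis we define

$$N=\int_0^T r\,dt,\qquad B=\frac1N\int_0^T r(t)\,\mathrm{Var}\,x(t)\,dt .$$

## 4 Characterization of the atom detector

### 4.1 Recoil blur

In the harmonic trap, recoil contributes $D\int_0^t r(s)g(t-s)^2ds$ to $\mathrm{Var}\,x(t)$. Its contribution to $NB$ is therefore $Dq^2$, where

$$q^2=\iint_{s<t}r(s)r(t)\,g(t-s)^2\,ds\,dt=\frac{N^2-\left|\int r\,e^{2i\Omega t}dt\right|^2}{4\Omega^2}. \tag{3}$$

For $M$ pulses at rate $R$ we have $N=RM\tau$. Set

$$\theta=\Omega\tau=\frac{\Omega N}{RM},\qquad \chi^2=1-\frac{\sin^2\theta}{\theta^2}\le\frac{\theta^2}{3}.$$

All pulses add in phase in (3), so $|\int re^{2i\Omega t}dt|=N\sin\theta/\theta$. The recoil blur is

$$B_{\rm echo}=\frac{DN\chi^2}{4\Omega^2}\le\frac{DN\tau^2}{12}=\frac{B_{\rm free}}{M^2}. \tag{4}$$

At a given resolution the atom can thus scatter at least $M^{2/3}$ times more photons than (1) allows. Continuous illumination of the same trap over whole half periods corresponds to $\chi=1$, and gives a blur larger by $1/\chi^2$.

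Now let the initial state be a centered Gaussian with independent components and widths $\Delta x$, $\Delta v$. The total blur along axis $i$ is at most

$$B_i=\Delta x^2+\frac{\Delta v^2\tau^2}{3}+\frac{D_iN\tau^2}{12}. \tag{5}$$

We also need the variance averaged over the whole cycle, dark periods included. A kick in pulse $j$ acts for at most $M-j$ half periods, and $g^2$ averages to $1/(2\Omega^2)$ over each. The cycle average is therefore at most

$$A_i^2=\frac{\Delta x^2}{2}+\frac{\Delta v^2}{2\Omega^2}+\frac{D_iN}{4\Omega^2}\,\frac{M+1}{M}. \tag{6}$$

### 4.2 Photon statistics

We now allow for a focused probe and an imperfect trap. We keep the Gaussian initial state and assume the following.

1. The count rate is at least $\eta_0\,r(t)\,(1-\sum_i x_i^2/w_i^2)$, where $r(t)$ is the pulse train of height $R$.
2. The covariance rate of $\mathbf K$ is at most $r(t)\,\mathrm{diag}(D_1,D_2,D_3)$. It may otherwise depend on the motion in any way.
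3. The force is $F_i=-\Omega^2x_i+f_i$, with $|f_i|\le\gamma\Omega^2|x_i|$ and $\gamma\pi M<\sqrt2$. This covers frequency errors and anharmonicity.

Define

$$\alpha=\eta_0N,\qquad \mu=\frac{\gamma\pi M}{\sqrt2-\gamma\pi M},\qquad \tilde B_i=\left(\sqrt{B_i}+\mu A_i\right)^2 .$$

**For every $0<p\le1$ such that the brackets below are positive, the number $n$ of signal counts obeys**

$$\langle(1-p)^n\rangle\le e^{-p\alpha}\prod_{i=1}^3\left(1-\frac{2p\alpha\tilde B_i}{w_i^2}\right)^{-1/2}. \tag{7}$$

To show this, write $\|x\|_r^2=N^{-1}\int rx^2dt$ and $\|x\|_T^2=T^{-1}\int x^2dt$. The Poisson generating function and assumption 1 give

$$\langle(1-p)^n\rangle\le e^{-p\alpha}\left\langle\exp\Big(p\alpha\sum_i\|x_i\|_r^2/w_i^2\Big)\right\rangle. \tag{8}$$

*Trap imperfections.* Let $\xi_i$ be the motion in the ideal trap with the same initial data and the same realization of $\mathbf K$. Then $x_i-\xi_i=\int_0^tg(t-s)f_i(s)\,ds$. The Cauchy–Schwarz inequality gives

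$$\sup_t|x_i-\xi_i|\le\frac{\gamma\pi M}{\sqrt2}\,\|x_i\|_T .$$

Inserting $\|x_i\|_T\le\|\xi_i\|_T+\sup|x_i-\xi_i|$ yields $\sup|x_i-\xi_i|\le\mu\|\xi_i\|_T$. Hence, for any $\beta_i>0$,

$$\|x_i\|_r^2\le(1+\beta_i)\|\xi_i\|_r^2+(1+\beta_i^{-1})\,\mu^2\|\xi_i\|_T^2 .$$

The exponent in (8) is thus at most $\sum_i\int a_i\xi_i^2dt$, with fixed weights $a_i(t)\ge0$.

*Position-dependent recoil.* We linearize the exponent with independent auxiliary Wiener processes $\zeta_i$:

$$\exp\sum_i\int a_i\xi_i^2\,dt=\left\langle\exp\sum_i\int\sqrt{2a_i}\;\xi_i\,d\zeta_i\right\rangle_\zeta .$$

For fixed $\zeta$, the new exponent is a linear function of the initial data plus a term $\int\mathbf h\cdot d\mathbf K$ with deterministic $\mathbf h(t)$. Given the initial data, the exponential supermartingale inequality and assumption 2 imply

$$\left\langle e^{\int\mathbf h\cdot d\mathbf K}\right\rangle\le \exp\Big(\tfrac12\int r\sum_iD_ih_i^2\,dt\Big).$$

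Equality holds for uniform illumination. We may therefore replace the $\xi_i$ by the independent Gaussian processes of section 4.1.

*Gaussian average.* Let $c_l\ge0$ be the eigenvalues of the covariance of $\sqrt{a_i}\,\xi_i$. Then

$$\left\langle e^{\int a_i\xi_i^2dt}\right\rangle=\prod_l(1-2c_l)^{-1/2}\le\Big(1-2\sum_lc_l\Big)^{-1/2}.$$

By (5) and (6), with $\beta_i=\mu A_i/\sqrt{B_i}$, the trace $\sum_lc_l$ is at most $p\alpha\tilde B_i/w_i^2$. This proves (7).

### 4.3 Signal strength and background

We take the $^{87}$Rb parameters of [1]: photon detection efficiency $\eta=0.9\,\%$, waist $w_0=2.5$ µm and Rayleigh length $z_R=25$ µm. We choose a peak intensity of $50I_{\rm sat}$, about 16 nW, and set $R=1.9\times10^7\,{\rm s^{-1}}$. This lies between the peak scattering rate and its saturated limit $\Gamma/2$.

With $y=2(x_1^2+x_2^2)/w_0^2+z^2/z_R^2$, a Gaussian beam has $I/I_{\rm sat}\ge50e^{-y}$. The scattering rate in units of $\Gamma/2$ is then at least

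$$\frac{1}{1+e^y/50}\ge0.95\left(1-\frac{y}{6.5}\right).$$

For $0\le y\le\ln50$ the left side is concave, and the inequality holds at both ends. Beyond that it is convex, and its tangent at $y=\ln250$ lies above the right side on $[\ln50,6.5]$.

We assume full collection within 4.5 µm of the beam axis and 15 µm of the focal plane. Assumption 1 then holds with $\eta_0=0.95\eta$, $w_\perp=4.5$ µm and $w_z=15$ µm.

The recoil velocity is $v_r=5.885$ mm/s. Spontaneous emission adds at most $0.4v_r^2$ per photon along any axis, and absorption adds about $v_r^2$ along $z$. On resonance, dipole force fluctuations [18] add at most $100v_r^2/(e\,k_L^2w_0^2)<0.1v_r^2$, where $k_L$ is the wave number. We therefore use $D_\perp=1.74\times10^{-5}$ and $D_z=5.2\times10^{-5}\,{\rm m^2\,s^{-2}}$.

The background measured in [1] is 310 counts per second at 1 nW and grows by 30 per nW. We take 800 per second. If $b$ is the mean background count during the pulses, the false detection probability is $p_{\rm f}\le b^k/k!$.

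### 4.4 Single atom detection efficiency

Setting $p=1$ in (7) gives, for a threshold of one count,

$$\eta_{\rm at}\ge1-e^{-\alpha}\prod_i\left(1-\frac{2\alpha\tilde B_i}{w_i^2}\right)^{-1/2}. \tag{9}$$

This extends the formula of [1] to an atom that moves under recoil. For threshold $k$, Markov's inequality bounds $1-\eta_{\rm at}$ by $(1-p)^{1-k}$ times the right side of (7).

Table 1 evaluates these bounds for $\Omega=2\pi\times5$ kHz and $\tau=6$ µs. The initial widths are $\Delta x=0.4$ µm and $\Delta v^2=2.4\times10^{-3}\,{\rm m^2\,s^{-2}}$, the latter corresponding to the 25 µK of [1]. The bounds also cover any smaller widths, including thermal equilibrium in this trap below 1.6 µK.

**Table 1.** Calculated upper bounds on the miss and false detection probabilities. Blurs are in µm² and rounded up. The values reported in [1] are 0.34 and 0.09.

| $M$ | $T$ | $\gamma$ | $N$ | $\alpha$ | $\tilde B_\perp$ | $\tilde B_z$ | $k$ | $p\alpha$ | $1-\eta_{\rm at}$ | $p_{\rm f}$ |
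|---|---|---|---|---|---|---|---|---|---|---|
| 8 | 0.8 ms | 1 % | 912 | 7.79 | 1.02 | 1.99 | 1 | 7.79 | $2.1\times10^{-3}$ | $3.9\times10^{-2}$ |
| 20 | 2 ms | 0.1 % | 2280 | 19.49 | 0.52 | 1.01 | 3 | 16 | $2.2\times10^{-5}$ | $1.5\times10^{-4}$ |

In the second row the mean of the two errors is below $10^{-4}$, so the fidelity exceeds 99.99 %. In the ideal trap the transverse rms recoil blur is 0.35 µm. The same photons would cause 6.9 µm in free flight, and about 3.1 µm in a single uninterrupted exposure in the same trap.

## 5 Limits of detection without cooling

An anharmonic or modulated potential, or a different pulse sequence, might be expected to do better. We now show that it cannot reduce the blur, and that in a static trap it cannot change the scaling of the efficiency.

### 5.1 Smallest blur in any potential

Consider motion along one axis under uniform illumination. This includes each axis of a separable trap. Let $U(x,t)$ be smooth, with bounded second and third derivatives in $x$, and with curvature at most $\Omega^2$.

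Write $h$ for differential entropy, and define

$$\varepsilon(t)=\frac{e^{h(x,v)}}{2\pi e},\qquad \sigma(t)^2=\frac{e^{2h(x)}}{2\pi e}\le\mathrm{Var}\,x(t).$$

For a Gaussian state with independent $x$ and $v$, $\varepsilon$ is the product of the two widths. We assume a smooth positive initial density with finite variance and $\varepsilon(0)=\varepsilon_0$. A sharply defined initial state follows as a limit.

**Let $0\le r(t)\le R$ be any schedule that scatters $N$ photons within the time $M\pi/\Omega$. If $\theta=\Omega N/(RM)\le\pi/4$, then**

$$B\ge\frac{\varepsilon_0\chi}{\Omega}+\frac{DN\chi^2}{4\Omega^2}. \tag{10}$$

**The recoil echo attains equality.**

We check equality first. Take a Gaussian state that, without recoil, would have independent widths $\Delta X$ and $\Delta V$ at the center of the first pulse. It adds to (4) the amount

$$\frac{\Delta X^2}{2}\Big(1+\frac{\sin\theta}{\theta}\Big)+\frac{\Delta V^2}{2\Omega^2}\Big(1-\frac{\sin\theta}{\theta}\Big).$$

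When the two terms are equal, their sum is $\varepsilon_0\chi/\Omega$.

The inequality follows in four steps. The third uses monotone transport in the manner of Barthe's proof of the Brascamp–Lieb inequality [19].

*Step 1: entropy production.* The conservative force preserves entropy. For the phase space density $\rho$, the Fokker–Planck equation therefore gives

$$\frac{d}{dt}h(x,v)=\frac{Dr}{2}\iint\frac{(\partial_v\rho)^2}{\rho}\,dx\,dv .$$

Stam's inequality [20] states that a density on the line with entropy $h$ has Fisher information at least $2\pi e\,e^{-2h}$. We apply it to $v$ at fixed $x$ and average with Jensen's inequality. The integral is then at least $2\pi e\,e^{-2h(v|x)}=\sigma^2/\varepsilon^2$, so

$$\frac{d}{dt}\varepsilon^2\ge D\,r\,\sigma^2 . \tag{11}$$

*Step 2: comparison of trajectories.* Two trajectories with the same noise differ by a solution of $\ddot\delta+c(t)\delta=0$ with $c\le\Omega^2$. So do infinitesimal variations. If $\delta(s)=0$ and $\dot\delta(s)=1$, then

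$$\delta(t)=g(t-s)+\int_s^tg(t-u)\,(\Omega^2-c(u))\,\delta(u)\,du .$$

Hence $\delta(t)\ge g(t-s)$ for $0\le t-s\le\pi/\Omega$, which is Sturm's comparison theorem. It has two consequences within a window of length $\pi/\Omega$:

- The response $G(t,s)=\partial x(t)/\partial v(s)$ is at least $g(t-s)$.
- Two distinct trajectories with the same noise meet at most once in the open window, and cross if they do.

*Step 3: one window.* Consider a window $[t_0,t_0+\pi/\Omega]$. Let $q$ be given by (3) with the integrals restricted to it. We show that

$$\int r\,\sigma^2dt\ge2\varepsilon(t_0)\,q+Dq^2 . \tag{12}$$

We may assume $q>0$. Let $\Phi_t$ be the increasing map for which $y_t=\Phi_t(x(t))$ is a centered Gaussian of variance $\sigma(t)^2$. Since $y_t$ and $x(t)$ have equal entropy, $\langle\ln\Phi_t'\rangle=0$, and hence $\langle\Phi_t'\rangle\ge1$. Let $\bar y_t$ be the mean of $y_t$ given the noise $W$ in the window. Then

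$$\sigma(t)^2=\langle\bar y_t^2\rangle+\langle(y_t-\bar y_t)^2\rangle . \tag{13}$$

For the first term, put $b_t^2=D\int_{t_0}^tr(s)g(t-s)^2ds$. Where $b_t>0$, define the standard Gaussian variable

$$Z=b_t^{-1}\int_{t_0}^t\sqrt{Dr(s)}\,g(t-s)\,dW(s).$$

With the initial state and the orthogonal part of the noise fixed, step 2 gives

$$\frac{\partial x(t)}{\partial Z}=b_t^{-1}D\int_{t_0}^t r(s)\,g(t-s)\,G(t,s)\,ds\ge b_t .$$

Gaussian integration by parts yields $\langle\bar y_tZ\rangle=\langle\Phi_t'\,\partial_Zx\rangle\ge b_t$. Thus $\langle\bar y_t^2\rangle\ge b_t^2$, and the first term contributes at least $\int rb_t^2dt=Dq^2$.

For the second term, let $\varphi_1,\varphi_2$ be an orthonormal basis of the span of $\cos\Omega t$ and $\sin\Omega t$, with weight $r$ on the window. The Gram determinant of $\cos\Omega t$ and $\Omega^{-1}\sin\Omega t$ is $q^2$. With suitable orientation, therefore,

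$$\varphi_1(s)\varphi_2(t)-\varphi_2(s)\varphi_1(t)=g(t-s)/q .$$

Define $Y_l=\int r\varphi_l\,y_t\,dt$ for $l=1,2$. For fixed $W$, consider the map from the state at $t_0$ to $\mathbf Y$.

This map is injective. By step 2, the difference of two curves $y_t$ changes sign at most once. Some sinusoid of frequency $\Omega$ has the same sign pattern on the window, so the difference is not orthogonal to both $\varphi_l$.

The flow preserves area, so the Jacobian of $(x(s),x(t))$ with respect to the initial state is $G(t,s)$. By the Cauchy–Binet formula, the map has Jacobian

$$J=\iint_{s<t}r(s)r(t)\,\frac{g(t-s)}{q}\,G(t,s)\,\Phi_s'\Phi_t'\,ds\,dt\;\ge\; q\iint_{s<t}\frac{r(s)r(t)g(t-s)^2}{q^2}\,\Phi_s'\Phi_t'\,ds\,dt .$$

The weight in the last integral is a probability density. Jensen's inequality and $\langle\ln\Phi_t'\rangle=0$ give $\langle\ln J\rangle\ge\ln q$. The state at $t_0$ is independent of $W$, so

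$$h(\mathbf Y|W)\ge h(x(t_0),v(t_0))+\ln q .$$

A density in the plane with entropy $h$ has total variance at least $e^h/(\pi e)$. Bessel's inequality, followed by Jensen's inequality over $W$, now gives

$$\int r\,\langle(y_t-\bar y_t)^2\rangle\,dt\ge\langle\mathrm{tr\,Cov}(\mathbf Y|W)\rangle\ge2\varepsilon(t_0)\,q .$$

Together with (13) this proves (12).

*Step 4: all windows.* Divide the cycle into $M$ windows with values $q_j$. Equations (11) and (12) show that $\varepsilon$ grows by at least $Dq_j$ in window $j$. Summing (12), with $Q=\sum_jq_j$, we find

$$NB\ge2\varepsilon_0Q+DQ^2 . \tag{14}$$

Let window $j$ contain $N_j$ photons, and put $\theta_j=\Omega N_j/R\in[0,\pi]$. Under the constraint $0\le r\le R$, the Fourier integral in (3) is largest when all the light is placed around one maximum of the cosine. Its modulus is thus at most $(R/\Omega)\sin\theta_j$, and

$$q_j\ge\frac{R}{2\Omega^2}f(\theta_j),\qquad f(\vartheta)=\sqrt{\vartheta^2-\sin^2\vartheta}.$$

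The function

$$f^3f''=2f^2\sin^2\vartheta-(\vartheta-\sin\vartheta\cos\vartheta)^2$$

vanishes at zero and has derivative $4f^2\sin\vartheta\cos\vartheta$. Hence $f$ is convex on $[0,\pi/2]$. Moreover $f'(\pi/4)<0.84$, while $f'\ge\vartheta/f\ge1$ on $[\pi/2,\pi]$.

For $\theta\le\pi/4$, the graph of $f$ on $[0,\pi]$ therefore lies above its tangent at $\theta$. The mean of the $\theta_j$ is $\theta$, so $\sum_jf(\theta_j)\ge Mf(\theta)$. This gives $Q\ge N\chi/(2\Omega)$, and (14) becomes (10).

### 5.2 Highest efficiency in any static trap

We return to three dimensions and an idealized focus, the ball $|\mathbf x|\le L$. The scattering rate $\lambda(t)$ is at most $R$ inside the ball and zero outside. It may otherwise depend arbitrarily on time and on the past motion. Recoil adds variance at the rate $D\lambda$ on each axis.

The trap is any smooth static potential with $U\ge U(0)=0$ and curvature at most $\Omega^2$. The atom starts at the center with a thermal velocity. With $\nu(t)=\int_0^t\lambda\,dt'$, the probability of no signal count is $P_0=\langle e^{-\eta\nu(T)}\rangle$.

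**As $M\to\infty$ with the other parameters fixed, the smallest $P_0$ over all such traps and illuminations satisfies**

$$\big(6^{1/4}-o(1)\big)\,\alpha_M\le-\ln P_0\le\big(2^{9/4}+o(1)\big)\,\alpha_M,\qquad \alpha_M=\left(\frac{\eta^3L^2R^2M^2}{D}\right)^{1/4}. \tag{15}$$

**The recoil echo achieves the left side.** The two constants differ by a factor 3.04.

For the left side, use (9) with $w_i=L$, $\eta_0=\eta$ and $\gamma=\Delta x=0$. Choose $\alpha=(1-\delta)6^{1/4}\alpha_M$ for small $\delta>0$. Then $\tau\propto M^{-1/2}$, and (5) gives

$$\frac{2\alpha B_i}{L^2}=\frac{\alpha^4}{6\alpha_M^4}+o(1)\to(1-\delta)^4<1 .$$

The product in (9) stays bounded, which proves the claim.

For the right side, we estimate the probability that recoil makes the atom fast before it is seen. We then show that a fast atom scatters few further photons.

The assumptions on $U$ give $2U/m\le\Omega^2|\mathbf x|^2$. They also give

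$$0\le U(\mathbf x+\mathbf F/\Omega^2)/m\le U(\mathbf x)/m-|\mathbf F|^2/(2\Omega^2),$$

and hence $|\mathbf F|\le\Omega^2|\mathbf x|$. Define $H=|\mathbf v|^2+2U/m$ and $H_1=\Omega^2L^2$. Then $dH=2\mathbf v\cdot d\mathbf K+3D\lambda\,dt$, and $H-H_1\le|\mathbf v|^2\le H$ inside the ball.

*Acceleration.* Put $\kappa^2=2\eta/D$ and

$$\psi(H)=\begin{cases}e^{\eta H/D},&H\le H_1,\\ e^{\eta H_1/D}\cosh\big(\kappa\sqrt{H-H_1}\big),&H\ge H_1.\end{cases}$$

This function is increasing, convex and continuously differentiable. By Itô's formula, its drift is

$$\lambda D\,\big(3\psi'+2|\mathbf v|^2\psi''\big)\ge\lambda D\,\big(\psi'+2(H-H_1)_+\psi''\big)=\lambda\eta\,\psi .$$

Thus $e^{-\eta\nu}\psi(H)$ is a submartingale. Let $V=(4\eta LRM/\kappa)^{1/2}$. Let $t_1$ be the first time at which $H\ge H_1+V^2$, or $T$ if that is earlier. The initial value of $H$ is below this level with probability $1-o(1)$, so optional stopping gives

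$$\langle e^{-\eta\nu(t_1)}\rangle\ge(1-o(1))\,e^{-\eta H_1/D-\kappa V}. \tag{16}$$

*Later crossings.* Suppose $t_1<T$. Follow the atom until time $T$, or until $\nu$ has grown by

$$\nu_*=(1+\delta)\,\frac{4LRM}{V}=(1+\delta)\frac{\kappa V}{\eta}.$$

Stop also if $H$ changes by $V^{5/3}$. Over this interval the accumulated recoil has variance $O(V)$. The martingale part of $H$ has variance $O(V^3)$, and its drift is $O(V)$. By Doob's inequality, with conditional probability $1-o(1)$ the recoil stays below $V^{2/3}$ and $H$ changes by less than $V^{5/3}$.

On this event the atom crosses the ball with speed $V(1+o(1))$, and its velocity changes by $o(V)$ during a crossing. Each crossing therefore yields at most $(2LR/V)(1+o(1))$ photons.

After the atom has left, $H$ is constant and $u=|\mathbf x|^2$ satisfies

$$\ddot u=2|\mathbf v|^2+2\,\mathbf x\cdot\mathbf F\ge2H-4\Omega^2u,\qquad u(0)=L^2,\quad\dot u(0)\ge0 .$$

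The Green function $\sin(2\Omega t)/(2\Omega)$ is nonnegative up to $t=\pi/(2\Omega)$. Until then,

$$u(t)\ge\frac{H}{2\Omega^2}-\Big(\frac{H}{2\Omega^2}-L^2\Big)\cos2\Omega t>L^2 .$$

There are thus at most $2M+1$ crossings. For large $M$ they yield fewer than $\nu_*$ photons, so the stopping rule is not triggered before $T$. Combining this with (16),

$$-\ln P_0\le(2+\delta)\,\kappa V+O(1),$$

uniformly in the trap and the illumination. Since $\kappa V=2^{5/4}\alpha_M$ and $\delta$ is arbitrary, (15) follows.

## 6 Future improvements

The main practical task is the trap. The detector of [1] observes atoms flying along a guide, whereas the echo needs confinement along all three axes and an atom that starts in the focus. In the second row of table 1 the atom ends with rms amplitudes of about 7 µm across the beam and 11 µm along it, and with an energy of about 1 mK. We have not designed a chip potential that meets assumption 3 over this range.

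The model also omits finite trap depth, collisions with background gas or the fiber tips, and decay to dark states. These losses must be added to the miss probabilities. Doppler shifts are neglected, since the final rms velocity along the beam, 0.35 m/s, is well below $\Gamma/(2k_L)=2.4$ m/s. Table 1 is therefore a calculation for a specified model and does not have the standing of the measured fidelities in [4–9].

Larger apertures raise $\eta$, and coherent excitation [9] reduces the heating per photon. Both can be combined with the echo. The echo also applies to camera imaging, because every initial position is refocused, with an inversion on alternate pulses. In an ideal trap, splitting the 20 µs lithium exposure of [5] into ten pulses would reduce its recoil-dominated spot radius of 10 µm about tenfold.

Two theoretical questions remain open: the exact constant in (15), and whether (10) holds for non-separable potentials.

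## 7 Conclusion

Probing once per half period lowers the recoil blur of an uncooled atom from $DN^3/(12R^2)$ to at most $DN^3/(12R^2M^2)$. For duty cycles up to 25 %, no one-dimensional potential with the same maximal curvature and no illumination schedule does better in the same time. The logarithm of the miss probability grows in magnitude as $\sqrt M$, the best scaling possible in a static trap. With the collection optics of a detector that reached 66 %, the calculated efficiency exceeds 99.7 % in a trap harmonic to 1 %, and 99.997 % in one harmonic to 0.1 %.
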